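# Self-intersections of invariant tori in a 3D galactic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the invariant tori in the 4D space of section of a rotating galactic potential appear in 3D projections. Katsanikas and Patsis found numerically that rotational tori intersect themselves along four lines and that tube tori cross themselves an odd number of times. They met no tube tori in the axisymmetric case. We show that the first two properties follow from the symplectic structure and the reflection in the galactic plane, and we give sharp bounds. We then construct tube tori in the potential itself. In their triaxial model, for every odd $n\ge 11$, tube tori with exactly $n$ crossings fill a set of positive measure far from the center. In their axisymmetric model this holds for every odd $n\ge9$, and tube tori with three crossings accumulate on a stable circular orbit at about 2.1 kpc. Tube tori therefore do not require a bar. No numerical integration is used.

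*Keywords:* Galactic dynamics, 4D surfaces of section, invariant tori, KAM theory

## 1. Introduction

A surface of section of an autonomous system with three degrees of freedom is 4D. The method of color and rotation (Patsis and Zachilas 1994) displays three coordinates and represents the fourth by a color. Katsanikas and Patsis (2011, hereafter KP11) applied it to a rotating galactic potential and found the "rotational" and "tube" tori of Vrahatis et al. (1997). They reported that:

- the colors of a rotational torus pass from its external to its internal side along four lines;
- the projection of a tube torus crosses itself an odd number of times, and the tube warps between crossings;
- tube tori appeared only when the potential was not axisymmetric.

Zachilas et al. (2013) saw the same change of side in a 4D map. Lange et al. (2014) and Onken et al. (2016), building on the normal forms of Todesco (1994), showed numerically that 2D tori are organized around elliptic invariant curves, some of them born at resonances. Resonant islands have been seen numerically in axisymmetric disks (De Bruyne et al. 2000; Pascale et al. 2022). Biasco and Chierchia (2017) proved that resonant tori exist in generic nearly integrable mechanical systems, which does not decide the question for a given potential. We know of no earlier proof of the counts of KP11, or of the existence of tube tori in their model.

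We need some definitions. On the section $y=0$, $\dot y>0$, the Poincaré map preserves
$$\omega=d\dot x\wedge dx+d\dot z\wedge dz .$$
By an *invariant torus* we mean a smooth embedded invariant 2-torus $T$ on which $\omega$ vanishes. Every torus filled by a quasi-periodic orbit has this property (Herman 1989). Indeed, in its angles $\omega|_T$ has an invariant, hence constant, coefficient, and its integral is zero by Stokes' theorem.

We call $T$ *symmetric* if it is invariant under the reflection
$$\sigma(x,\dot x,z,\dot z)=(x,\dot x,-z,-\dot z)$$
and misses the plane $z=\dot z=0$.

Suppose that $T$ misses this plane and that its $(x,\dot x)$ projection misses a reference point, such as the central periodic orbit. Each loop on $T$ then has a winding number $w_x$ around that point and a winding number $w_z$ around $z=\dot z=0$. We call $T$ *rotational* if the pairs $(w_x,w_z)$ fill $\mathbb Z^2$. We call it a *tube torus of type* $(m,n)$ if they are the multiples of one nonzero pair $(m,\pm n)$, with $m,n\ge0$.

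A *pinch point* (Whitney umbrella) is a point where the projection has the local form $(u,v)\mapsto(u,uv,v^2)$. A line of self-intersection ends there.

Our purpose is to prove the first two observations of KP11 under explicit hypotheses, and to show that the third is not a property of the potential. Section 2 describes the system and Section 3 gives the laws of the projections. Section 4 constructs tube tori with a prescribed number of crossings. Section 5 treats the neighborhood of the circular orbits in the axisymmetric case, and Section 6 lists the conclusions.

## 2. The Hamiltonian system

In cylindrical coordinates rotating with angular velocity $\Omega_b>0$, and with $G=1$,
$$H=\tfrac12\Big(p_R^2+\frac{L^2}{R^2}+p_z^2\Big)+\Phi-\Omega_bL,\qquad
\Phi=-\sum_i\frac{M_i}{\sqrt{R^2D^2+\zeta_i^2}},\tag{1}$$
$$D^2=\cos^2\varphi+\frac{\sin^2\varphi}{q_a^2},\qquad \zeta_i=a_i+\sqrt{z^2/q_b^2+b_i^2}.$$
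The value of $H$ is the Jacobi constant $E_j$. On the section, $(x,\dot x)=\pm(R,p_R)$.

We allow any finite number of disks with $M_i,b_i>0$ and $a_i\ge0$, not all $a_i$ being zero. KP11 use two disks, with
$$a_1=0,\quad b_1=0.495,\quad M_1=2.05,\qquad a_2=7.258,\quad b_2=0.520,\quad M_2=25.47 .$$
Lengths are in kpc and masses in $10^{10}M_\odot$, and corotation is near 4 kpc. Their triaxial model has $(q_a,q_b)=(1.2,0.9)$ and their axisymmetric model has $q_a=q_b=1$.

Denoting the mean over $\varphi$ by $\langle\cdot\rangle$, we put
$$\mu=\frac{\langle D^{-3}\rangle}{q_b^2\langle D^{-1}\rangle}\cdot\frac{\sum M_i(1+a_i/b_i)}{\sum M_i}.\tag{2}$$
In the axisymmetric model $\mu=13.91\ldots$ In the triaxial model $1\le D^{-2}\le1.44$, so that $17<\mu<25$.

## 3. The 3D projections of the invariant tori

The results of this section do not assume that the system is nearly integrable. The area identities that we use are standard for slices of Lagrangian surfaces (see Sabloff and Traynor 2010).

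### 3.1. Pinch points

For the projection along a vector $v$, let $h=\omega(v,\cdot)$. Up to sign, $h$ is the coordinate conjugate to the one shown by color.

**Theorem 1.** *Let $T$ be an invariant torus.*

*(a) No linear 3D projection of $T$ is one-to-one.*

*(b) The projection is singular exactly at the critical points of $h|_T$. Such a point is a pinch point if and only if it is nondegenerate.*

*(c) If all critical points are nondegenerate, as they are for almost every direction, there are at least four pinch points. If moreover $T$ is symmetric and $h$ is $x$ or $\dot x$, there are at least eight.*

*Proof.* After a linear symplectic change, the projection is $\pi=(x,\dot x,z)$ and $h=z$.

(a) Let $d(Q)$ be the winding number of the surface $\pi(T)$ around a point $Q$ of space. Since $\omega|_T=0$,
$$\pm\int d(Q)\,dQ=\int_T z\,dx\wedge d\dot x=-\int_T d\big(\tfrac12z^2\,d\dot z\big)=0 .$$
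If $\pi|_T$ were one-to-one, the Jordan–Brouwer theorem would give $d=\pm1$ inside the image and $d=0$ outside. The integral could not vanish.

(b) Each tangent plane of $T$ is its own $\omega$-orthogonal. It therefore contains the $\dot z$ direction exactly when $dz$ vanishes on it.

At such a point, after a rotation of the $(x,\dot x)$ plane, $T$ is a graph $\dot x=f(x,w)$, $z=g(x,w)$, where $w=\dot z$ and $df=dg=0$ at the point. The condition $\omega|_T=0$ reads $f_w=-g_x$. By the criterion of Whitney (1944), we have a pinch point exactly when $\pi_x,\pi_{xw},\pi_{ww}$ are independent. Their determinant is
$$f_{xw}g_{ww}-f_{ww}g_{xw}=-(g_{xx}g_{ww}-g_{xw}^2).$$

(c) Almost every linear function is a Morse function on $T$. A Morse function on a torus or on a Klein bottle has at least four critical points. In the symmetric case we apply this to $T/\sigma$, which $T$ covers twice. ∎

A line of self-intersection has two ends. Theorem 1 thus gives at least two lines in general, and at least four in the symmetric case.

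### 3.2. Rotational tori

We now keep $(z,\dot z)$ and one coordinate $h\in\{x,\dot x\}$, as in Figs. 11–14 of KP11. The lines can then be counted at each level of $h$.

**Theorem 2.** *Let $T$ be rotational. Suppose that a regular level $h=c$ consists of two curves, each projecting to a simple closed curve around the origin of the $(z,\dot z)$ plane. Then the projection of $T$ has at least two points of self-intersection at this level, and at least four if $T$ is symmetric. These bounds, and those of Theorem 1(c), are attained.*

*Proof.* The two curves bound $T\cap\{h\ge c\}$. The form $\dot x\,dx+\dot z\,dz$ is closed on $T$, and $\oint\dot x\,dx=0$ on each curve. Hence the projected curves $\gamma_1,\gamma_2$ enclose equal areas.

If they coincide, there is nothing to prove. Otherwise neither interior contains the other, and both contain the origin. So $\gamma_1$ has a point $P$ inside $\gamma_2$ and a point $Q$ outside it, and it meets $\gamma_2$ at least twice.

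Let $T$ be symmetric. The reflection preserves $w_x$ and $w_z$, so it acts trivially on the homology of $T$ and preserves its orientation. The two oriented boundary curves have opposite nonzero homology classes, so $\sigma$ cannot exchange them. Each $\gamma_i$ is therefore centrally symmetric. The points $P,Q,-P,-Q$ lie in cyclic order on $\gamma_1$, alternately inside and outside $\gamma_2$. This gives four intersections.

For sharpness take, with $\epsilon>0$ small,
$$x=\cos\theta,\quad \dot x=\sin\theta+\epsilon S(z),\qquad z=\cos\phi,\quad \dot z=\sin\phi+\epsilon xS'(z).$$
This is a product of circles moved by a canonical shear, so it is an invariant torus of a symplectic map. Two distinct points with the same $(\dot x,z,\dot z)$ have $\theta'=\pi-\theta$. They satisfy either $\phi'=-\phi$ and $\dot z=0$, or $\phi'=\phi$ and $S'(z)=0$.

For $S=z$ we obtain exactly two lines and four pinch points. For $S=z^2/2$ the torus is symmetric, and we obtain exactly four lines and eight pinch points. ∎

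Four lines are therefore the minimum for a symmetric torus, but not for every torus.

### 3.3. Tube tori

Here the projection is $(x,\dot x,z)$. Let $T$ be symmetric, with $0$ a regular value of $z|_T$. Each component of $T\cap\{z=0,\ \dot z>0\}$ has the same projection as its mirror image, which carries the opposite value of $\dot z$. The projected surface thus passes through itself along a closed curve, at which opposite colors meet. If the component is not contractible in $T$, we call this curve a *neck*.

**Theorem 3.** *Let $T$ be a symmetric tube torus of type $(m,n)$, with $0$ a regular value of $z|_T$, and let $n'$ be its number of necks.*

*(a) The number $m$ is even and $n$ is odd.*

*(b) The number $n'$ is odd and $n'\ge n$. All necks have the same value of $|\oint\dot x\,dx|$.*

*(c) If $z|_T$ is a Morse function, there are at least $4n'$ pinch points.*

*Proof.* (a) Join a point $P$ to $\sigma P$ on $T$, and close the path with its mirror image. The $(x,\dot x)$ projection runs twice along one loop, so $w_x$ is even. Each half turns through the same odd multiple of $\pi$ in the $(z,\dot z)$ plane, so $w_z$ is odd. Since $(w_x,w_z)$ is a multiple of $(m,\pm n)$, the claim follows.

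(b) The set $\{z=0,\ \dot z>0\}$ is a regular level of the polar angle of $(z,\dot z)$. Suitably oriented, it has intersection number $w_z$ with every loop. Its noncontractible components are disjoint, so up to sign they represent one primitive homology class. The values of $w_z$ form $n\mathbb Z$, so these signs add up to $\pm n$. Hence $n'\ge n$ and $n'\equiv n \pmod 2$.

On a neck, $\oint\dot x\,dx$ is the integral of the closed form $\dot x\,dx+\dot z\,dz$. It depends only on the homology class.

(c) The $2n'$ noncontractible components of $\{z=0\}$ cut $T$ into $2n'$ annuli. In each of them $z$ has an interior extremum. The indices of the critical points in an annulus add up to zero, so there is also a saddle. Theorem 1(b) completes the proof. ∎

Self-intersections away from $z=0$ come in mirror pairs and do not affect the parity. The theorem also accounts for the warping seen in KP11. At consecutive necks the tube crosses the plane in opposite directions, while its cross-section keeps the same signed area. When the necks are simple curves, the external side at one is therefore the internal side at the next.

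On a tube of type $(2,n)$, the angle around the reference point lifts to an angle modulo $4\pi$. Two points with the same projection lie on *different strands* if their lifted angles differ by $2\pi$. We say that the tube has *exactly $n$ crossings* if it has $n$ necks and different strands meet only in small disjoint neighborhoods of the necks.

## 4. Tube tori with a prescribed number of crossings

**Theorem 4.** *Consider system (1) with any $q_a,q_b,\Omega_b>0$ for which $\mu>9/8$. Let $n>2\sqrt\mu$ be odd. For every sufficiently negative $E_j$, the 4D section contains a set of positive measure of symmetric quasi-periodic tube tori of type $(2,n)$. Each has exactly $n$ crossings and exactly $4n$ pinch points.*

The bounds of Theorem 3 are thus attained in the galactic potential. The theorem covers all odd $n\ge11$ in the triaxial model of KP11, and all odd $n\ge9$ in their axisymmetric model.

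### 4.1. The vertical resonances of distant orbits

Let $r(\lambda)$ be the radius on a Kepler ellipse with eccentricity $e$, semi-major axis $A$ and mean anomaly $\lambda$. We shall see that the vertical oscillations of distant orbits obey
$$z''+\mu\,(A/r)^3z=0.\tag{3}$$
With the true anomaly $f$ as variable and $U=z/r$, this becomes
$$(1+e\cos f)(U_{ff}+U)+(\mu-1)U=0.\tag{4}$$
This is a case of Ince's equation (Magnus and Winkler 1966). Its instability strips also appear in the isosceles three-body problem (Hu et al. 2023). We include the short proof of what we need.

**Lemma 1.** *Let $\mu>9/8$ and let $n>2\sqrt\mu$ be odd. There is $e_*\in(0,1)$ such that, for $e$ near $e_*$, a linear canonical change $(z,z')\to(X,Y)$ brings (3) to the Hamiltonian*
$$-\tfrac12\big(Y^2-\eta(e)X^2\big).$$
*The change is analytic in $(\lambda,e)$ and changes sign under $\lambda\to\lambda+2\pi$. We have $\eta(e_*)=0$, and $\eta>0$ just above $e_*$. At $e=e_*$, the coefficient $u(\lambda)$ of $X$ in $z$ solves (3) and has $n$ zeros per period.*

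*Proof.* We first show that the monodromy matrix is never $-\mathrm{Id}$ for $0<e<1$. An antiperiodic solution of (4) is a series $\sum c_le^{ilf}$ over $l\in\mathbb Z+\frac12$. The numbers $d_l=(1-l^2)c_l$ satisfy
$$\frac{\mu-l^2}{1-l^2}\,d_l+\frac e2\,(d_{l-1}+d_{l+1})=0 .$$
For two solutions, $d_l\tilde d_{l+1}-d_{l+1}\tilde d_l$ is independent of $l$ and tends to zero. The solutions are therefore proportional.

Let $Z(e)$ be the mean number of zeros of a solution per period. It is continuous, and $Z(0)=2\sqrt\mu<n$. For $e=1$ the coefficient $1+(\mu-1)/(1+\cos f)$ behaves like $2(\mu-1)/(\pi-f)^2$ near $f=\pi$. Since $2(\mu-1)>1/4$, Sturm comparison gives infinitely many zeros there. Hence $Z(e)\to\infty$ as $e\to1$.

Choose $e_1$ with $Z(e_1)>n$, and put $e_*=\sup\{e<e_1:Z(e)<n\}$. At $e_*$ we have $Z=n$ and the trace is $-2$, so the monodromy is a nontrivial Jordan block.

Near $e_*$, minus the monodromy has an analytic logarithm, which is nilpotent and nonzero at $e_*$. Floquet's theorem and completion of the square give a Hamiltonian $\pm\frac12(Y^2-\eta X^2)$ with $\eta(e_*)=0$. We have $Z=n\pm2\sqrt{-\eta}$ where $\eta<0$, and $Z=n$ where $\eta\ge0$.

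Values with $Z<n$ accumulate at $e_*$, so the sign is minus and $\eta\not\equiv0$. There are no such values just above $e_*$, so by analyticity $\eta>0$ there. ∎

### 4.2. The form of the KAM theorem that we use

**Lemma 2.** *For every $c>0$ there is $N$ such that the following holds for small $\epsilon$. Let $h(I_1,I_2)$ be real analytic on a complex ball of radius $\epsilon^c$, with $|h|$ and $\|(h'')^{-1}\|$ at most $\epsilon^{-c}$. Let $f$ be real analytic and $2\pi$-periodic in the two angles and in time, with $|f|\le\epsilon^N$ on this ball times a fixed complex strip. Then the period map of $h+f$ has a set of positive measure of quasi-periodic invariant tori, each $\epsilon^c$-close in $C^2$ to a torus $I=\text{const}$.*

*Proof.* Normalize $h$ to vanish at the center. Let $I_3$ be conjugate to time, put $\mathcal G=I_3+h+f$, and consider the autonomous Hamiltonian $\mathcal G+\mathcal G^2/2$. For $f=0$ its Hessian determinant is $(1+\mathcal G)^2\det h''$. On a ball whose radius is a suitable power of $\epsilon$, its frequency map is therefore invertible, with bounds that are powers of $\epsilon$.

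We apply the KAM theorem in the form of Pöschel (2001, Theorems A and B and the derivation following them). Let $\alpha,\tau$ be the Diophantine constants and let $B$ bound the Hessian. Let $d$ be a width of analyticity in the angles such that $\alpha d^{\tau+1}$ is below the radius of analyticity in the frequencies. If the perturbation has size $\varepsilon$ and $\sqrt{B\varepsilon}/(\alpha d^{\tau+1})$ is small, the Diophantine tori persist, with a displacement bounded by a multiple of this quantity. They have positive measure when $\alpha$ is small compared with the range of the frequencies.

We may take $\alpha$, $d$ and $B$ to be fixed powers of $\epsilon$. A large $N$ then meets the conditions, and Cauchy's estimates give the $C^2$ bound. On each torus $\mathcal G$ is constant, so dropping $I_3$ and fixing the time gives the required tori. ∎

### 4.3. Proof of Theorem 4

**Scaling.** Choose the unit of time so that $\langle D^{-1}\rangle\sum M_i=1$. Put
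$$R=\epsilon^{-4}r,\quad p_R=\epsilon^2p_r,\quad p_z=\epsilon^6p,\quad L=\epsilon^{-2}\hat L,\quad E_j=-\Omega_b\epsilon^{-2},\quad\delta=\epsilon^8 .$$
The equation $H=E_j$ becomes $\hat L=1+\epsilon^6\mathcal K/\Omega_b$, where
$$\mathcal K=\tfrac12\Big(p_r^2+\frac{\hat L^2}{r^2}\Big)-\frac{\sum M_i}{rD}+\delta\Big(\frac{p^2}2+\frac{\sum M_i\zeta_i^2}{2r^3D^3}+O(\delta)\Big).$$
We solve for $\hat L$ and use $-\varphi$ as time. The Poincaré map is then the period map of the Hamiltonian $\epsilon^6\mathcal K/\Omega_b$, with the symplectic form $dp_r\wedge dr+\delta\,dp\wedge dz$.

Consider functions $\mathcal A(r,p_r)+\delta\mathcal B(r,p_r,z,p)$, with $\mathcal A,\mathcal B$ bounded and analytic and $\mathcal B$ even in $(z,p)$. This class contains $\mathcal K$ and is closed under Poisson brackets. Its vector fields are bounded uniformly in $\delta$. The usual averaging steps are therefore uniform in $\delta$ and commute with $\sigma$.

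**Averaging over the rotation.** Finitely many steps, each $O(\epsilon^6)$-close to the identity, remove $\varphi$ up to a remainder of any prescribed order in $\epsilon$. We leave such remainders aside until the last step.

We collect the terms independent of $(z,p)$ and pass to their action-angle variables $(J,\lambda)$ near the Kepler orbit of eccentricity $e_*$. Using
$$\zeta_i^2=(a_i+b_i)^2+\Big(1+\frac{a_i}{b_i}\Big)\frac{z^2}{q_b^2}-\frac{a_iz^4}{4b_i^3q_b^4}+O(z^6),$$
we obtain
$$\mathcal K=h(J)+\delta\Big(\frac{p^2}2+\frac{\mu z^2}{2r^3}-\frac{\gamma z^4}{4r^3}+O(z^6)+\epsilon^6\,O(z^2+p^2)\Big).\tag{5}$$
Here $h=-\frac12(1+J)^{-2}+O(\epsilon^6)$ and $e^2=1-(1+J)^{-2}$. The constant $\gamma$ is positive because some $a_i$ is positive. The quadratic part of (5) gives Eq. (3).

**Entering the instability strip.** Choose $e$ just above $e_*$ with $\eta(e)=\epsilon^2$, and let $J_1$ be the corresponding action. Apply the change of Lemma 1 at this value of $e$, with a constant rescaling to make it canonical for $(z,p)$. It extends to a canonical change of all the variables that shifts $J$ by $\delta$ times a quadratic form in $(X,Y)$. Now put
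$$X=\epsilon\xi,\qquad Y=\epsilon^2\upsilon,\qquad J=J_1+\epsilon^3j .$$
After division by $\epsilon^3$, the symplectic form is $dj\wedge d\lambda+\delta\,d\upsilon\wedge d\xi$. Up to a constant, the Hamiltonian (5) becomes
$$h_\epsilon(j)+\delta\epsilon F,\qquad F=-\frac{\omega_0}2(\upsilon^2-\xi^2)-\frac{\gamma\,u(\lambda)^4}{4r(\lambda)^3}\,\xi^4+o(1).\tag{6}$$
Here $\omega_0>0$ is the Kepler frequency at $e_*$, and $o(1)$ is uniform on a fixed complex domain as $\epsilon\to0$. We have $h_\epsilon'=\omega_0+o(1)$ and $h_\epsilon''=\epsilon^3(h_*+o(1))$, with $h_*\neq0$.

By evenness, the Hamiltonian, including its remainder, is $2\pi$-periodic in $\lambda$. In the region $\xi>0$, however, points of the original phase space correspond to $\lambda$ modulo $4\pi$, and $\sigma$ acts as $\lambda\to\lambda+2\pi$.

**Averaging over the radial motion.** Each averaging step in $\lambda$ gains a factor $\epsilon$. Up to a remainder of any prescribed order, $F$ is replaced by a function independent of $\lambda$,
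$$\bar F=-\omega_0\big(\tfrac12\upsilon^2-\tfrac12\xi^2+\Gamma\xi^4\big)+o(1),\qquad\Gamma>0 .$$
The limit is a double well. In the well $\xi>0$ the period is analytic and tends to infinity at the separatrix. We can therefore fix an oval on which its derivative with respect to the action is nonzero.

Near this oval we introduce action-angle variables $(I,\psi)$ for $\bar F$, with $j$ as a parameter. This shifts $\lambda$ by $O(\delta)$. The Hamiltonian becomes $h_\epsilon(j)+\delta\epsilon\bar F(j,I)$, with $\bar F_{II}$ bounded away from zero. In the canonical actions $(j,\delta I)$ its Hessian is
$$\begin{pmatrix}\epsilon^3(h_*+o(1))&O(\epsilon)\\ O(\epsilon)&\epsilon\bar F_{II}/\delta\end{pmatrix},$$
whose determinant is of exact order $\epsilon^{-4}$.

We now restore the factor $\epsilon^6/\Omega_b$ and the remainders. The hypotheses of Lemma 2 hold with an exponent $c>8$ that does not depend on the number of averaging steps. Taking enough steps, we obtain a set of positive measure of quasi-periodic tori.

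**The shape of the tori.** In the original phase space these tori are symmetric. They are parametrized by $\lambda$ modulo $4\pi$ and $\psi$ modulo $2\pi$. As $\epsilon\to0$, the pair $(r,p_r)$ tends in $C^2$ to the Kepler curve with parameter $\lambda$, and
$$z/\epsilon\to\xi(\psi)\,u(\lambda),\qquad p/\epsilon\to\omega_0\,\xi(\psi)\,u'(\lambda).\tag{7}$$

The function $\xi(\psi)$ is positive and has two critical points, both nondegenerate. The function $u$ has $2n$ simple zeros modulo $4\pi$. By (3), it has exactly one critical point between consecutive zeros, and that point is nondegenerate.

Thus the type is $(2,n)$, the set $z=0$ consists of $2n$ circles, and there are $n$ necks. The function $z$ has exactly $4n$ critical points, all nondegenerate, which by Theorem 1 are the pinch points.

Finally, two points on different strands with the same $(r,p_r)$ have $\lambda'=\lambda+2\pi+o(1)$. Since $u(\lambda+2\pi)=-u(\lambda)$ and $\xi>0$, they can have the same $z$ only where $u=o(1)$, that is, near a neck. ∎

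## 5. The axisymmetric case ($q_a=q_b=1$)

The tori of Theorem 4 lie at large radii. We now show that tube tori also occur inside corotation, arbitrarily close to the circular orbits of the family x1.

We use the two disks of KP11. Put $s=R^2$, $c_i=a_i+b_i$, and
$$t_i=\frac{s}{s+c_i^2},\qquad\Omega_i^2=\frac{M_i}{(s+c_i^2)^{3/2}},\qquad\varrho=\frac{\Omega_1^2}{\Omega_2^2},\qquad k=\frac{c_2}{b_2}=14.957\ldots$$
The vertical and epicyclic frequencies of a circular orbit satisfy $\nu^2=\Omega_1^2+k\Omega_2^2$ and
$$\frac{\nu^2}{\kappa^2}=\frac{\varrho+k}{\varrho(4-3t_1)+4-3t_2}.\tag{8}$$
This ratio increases with each $t_i$, and it decreases with $\varrho$ because $k>4$. As $s$ grows, the $t_i$ increase and $\varrho$ decreases. The ratio therefore has a positive derivative, and it tends to $\mu$.

For $0.01<M_1/M_2<0.2$, a range that contains the value of KP11, the ratio starts below $9/4$ and ends above $49/4$. So for $n=3,5,7$ there is a unique radius $R_n$ at which $2\nu=n\kappa$.

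**Theorem 5.** *(a) In the axisymmetric model of KP11, $2.09<R_3<2.17$ kpc. Symmetric tube tori of type $(2,3)$, with exactly three crossings, accumulate on the circular orbit of radius $R_3$.*

*(b) With the same scale lengths, for all but finitely many ratios $M_1/M_2\in(0.01,0.2)$, symmetric tube tori with exactly $n$ crossings accumulate on the circular orbit of radius $R_n$, for $n=3,5,7$. Here we assume that $R_n$ is not the corotation radius.*

We first reduce the theorem to the nonvanishing of one number, and then estimate that number.

### 5.1. A criterion

At fixed $L$, the motion in the meridional plane has two degrees of freedom, and the circular orbit is an equilibrium. At $R_n$ we take $\kappa=1$ and write $R=R_n(1+\chi)$. The planar motion and its vertical variation obey
$$\ddot\chi+\chi+\alpha\chi^2+\beta\chi^3+\dots=0,\qquad \ddot z+\frac{n^2}4\big(1+v_1\chi+v_2\chi^2+\dots\big)z=0 .$$

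The first equation has a unique formal solution $\chi=w+\chi_2w^2+\dots$ with $w=w_0e^{it}$. Substituting it in the bracket of the second equation gives a series $1+\sum V_jw^j$. A solution $z=e^{-int/2}\sum z_lw^l$ with $z_0=1$ must satisfy
$$l(n-l)\,z_l=-\frac{n^2}4\sum_{j=1}^lV_jz_{l-j}.\tag{9}$$
This determines $z_1,\dots,z_{n-1}$. The equation for $l=n$ can be solved only if
$$C_n=\sum_{j=1}^nV_jz_{n-j}$$
vanishes.

**Lemma 3.** *Let $n\in\{3,5,7\}$, and suppose that $R_n$ is not the corotation radius. If $C_n\neq0$, symmetric tube tori of type $(2,n)$ with exactly $n$ crossings accumulate on the circular orbit.*

*Proof.* **The normal form.** For $L$ near its resonant value, an analytic canonical change commuting with $\sigma$ gives the Birkhoff normal form
$$E_c+\kappa J+\nu I+H_2(J,I)+cJ^{n/2}I\cos(2\phi-n\theta-\phi_0)+O_{n+3}.$$
Here $(J,\theta)$ and $(I,\phi)$ are the radial and vertical variables, and $H_2$ is a polynomial without constant or linear terms. The remainder has degree $n+3$ in the Cartesian variables.

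Suppose that $c=0$ at the resonance. The truncated system then has the complex solution $\sqrt Je^{i\theta}=w$, $\sqrt Je^{-i\theta}=0$, along which the vertical variation $\sqrt Ie^{-i\phi}=e^{-int/2}$, $\sqrt Ie^{i\phi}=0$ is a solution. The remainder affects these equations only at order $w^{n+1}$. Transforming back, we solve (9) up to $l=n$, so $C_n=0$. We may therefore assume $c>0$.

Scale the actions by $\epsilon^2$ and restrict to the energy $E_c+\epsilon^2\kappa$. Use $\theta$ as time and put $\psi=\phi-(n\theta+\phi_0)/2$. By (8), $\Delta=\nu/\kappa-n/2$ can replace $L$ as a parameter. The reduced Hamiltonian is
$$K=\Delta I+\epsilon^2G(I;\Delta,\epsilon)+\epsilon^nb(I)\cos2\psi+O(\epsilon^{n+1}),\qquad b=\frac c\kappa\,I\Big(1-\frac\nu\kappa I\Big)^{n/2}.$$
It is analytic and, because of the symmetry, $2\pi$-periodic in $\theta$. For $\Delta=0$, let $I_*$ be the maximum point of $b$, so that $b>0>b''$ there.

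**Two periodic orbits.** Start at $I=I_*$. Consider the change of $\psi$, and $\epsilon^{-n}$ times the change of $I$, over one period. These are analytic functions of $(\psi,\Delta,\epsilon)$. At $\epsilon=0$ they equal
$$2\pi\Delta,\qquad 2b(I_*)\int_0^{2\pi}\sin(2\psi+2\Delta\theta)\,d\theta .$$
They have nondegenerate common zeros at $\Delta=0$ and $\psi=0,\pi/2$. The implicit function theorem gives two families of periodic orbits, on which $\cos2\psi=\pm1+O(\epsilon^2)$ and $I=I_*+O(\epsilon^n)$.

On both families, $\Delta$ is within $O(\epsilon^n)$ of the root $\Delta_0(\epsilon)=O(\epsilon^2)$ of $\Delta+\epsilon^2G'(I_*;\Delta,\epsilon)=0$. Put $\Theta(\epsilon)=\epsilon^2G''(I_*;\Delta_0,\epsilon)$. Along the orbits, up to errors $O(\epsilon^{n+1})$,
$$K_{II}=\Theta\pm\epsilon^nb'',\qquad K_{\psi\psi}=\mp4\epsilon^nb,\qquad K_{I\psi}=0 .$$

The analytic function $\Theta$ does not change sign for small $\epsilon>0$. Take the upper sign if $\Theta\le0$, and the lower sign otherwise. The Hessian is then definite along the whole orbit, and its size is $O(\epsilon^2)$.

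In one period, every solution of the variational equation therefore turns through a nonzero angle that is $O(\epsilon^2)$. The monodromy has no real eigenvector, and the orbit is elliptic. Its rotation number is continuous in $\epsilon$, nonzero, and tends to zero. It is thus Diophantine for some arbitrarily small values of $\epsilon$.

**The tori.** We use Herman's last geometric theorem (Fayad and Krikorian 2009). It states that an elliptic fixed point of a smooth area-preserving map, with Diophantine rotation number, is surrounded in every neighborhood by a set of positive measure of smooth invariant curves.

These curves generate invariant tori of the meridional flow. The tori close after $\theta$ increases by $4\pi$, and they are symmetric because $n$ is odd. The form $\omega$ vanishes on them, since they lie in an energy surface and are tangent to the flow.

On the periodic orbit, $(R,p_R)$ describes a simple closed curve with period $2\pi$ in $\theta$, while $z(\theta+2\pi)=-z(\theta)$. To leading order, $z$ is a multiple of $\cos(n\theta/2+\text{const})$, so it has $2n$ simple zeros modulo $4\pi$. All sufficiently close tori therefore have type $(2,n)$ and exactly $n$ crossings.

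The product of such a torus with the circle of azimuths is invariant under (1), and $E_j$ is constant on it. Away from corotation $\dot\varphi\ne0$, so this product cuts the section in a copy of the meridional torus. ∎

### 5.2. Proof of Theorem 5(a)

The ratio (8) equals $2.21\ldots$ at $s=4.4$ and $2.29\ldots$ at $s=4.7$. Hence $4.4<R_3^2<4.7$. In this interval $3.85<\varrho<4.21$, so that
$$g=\Omega_1^2/\nu^2\in[0.20,0.22],\qquad \Omega_2^2/\nu^2=(1-g)/k\in[0.052,0.054].$$

When $R$ is multiplied by $1+\chi$, each $\Omega_i^2$ is multiplied by $1+P_1\chi+P_2\chi^2+P_3\chi^3+\dots$, where, with $t=t_i$,
$$P_1=-3t,\qquad P_2=\tfrac{15}2t^2-\tfrac32t,\qquad P_3=\tfrac{15}2t^2-\tfrac{35}2t^3 .$$
These polynomials are monotonic on the intervals concerned, and their end values give the following bounds.

| disk | $t$ | $P_1$ | $P_2$ | $P_3$ |
|---|---|---|---|---|
| 1 | $[0.947,\,0.951]$ | $[-2.86,\,-2.84]$ | $[5.30,\,5.36]$ | $[-8.27,\,-8.13]$ |
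| 2 | $[0.067,\,0.073]$ | $[-0.22,\,-0.20]$ | $[-0.07,\,-0.06]$ | $[0.02,\,0.04]$ |

The radial equation is $\ddot R=-R\sum\Omega_i^2+L^2/R^3$. With $\kappa^2=\frac49\nu^2$, it gives
$$\alpha=\frac94\sum_i\frac{\Omega_i^2}{\nu^2}\big(P_1^{(i)}+P_2^{(i)}-6\big),\qquad\beta=\frac94\sum_i\frac{\Omega_i^2}{\nu^2}\big(P_2^{(i)}+P_3^{(i)}+10\big).$$
The vertical coefficients are $v_j=gP_j^{(1)}+(1-g)P_j^{(2)}$. From the table,
$$-2.53\le\alpha\le-2.29,\qquad\beta\ge4.3,$$
$$-0.81\le v_1\le-0.72,\qquad 1.00\le v_2\le1.14,\qquad v_3\le-1.59 .$$

The radial series has $\chi_2=\alpha/3\in[-0.85,-0.76]$ and $\chi_3=\alpha^2/12+\beta/8\ge0.97$. Consequently
$$V_1=v_1,\qquad 0<V_2=v_1\chi_2+v_2\le1.83,\qquad V_3=v_1\chi_3+2v_2\chi_2+v_3\le-3.8 .$$
Equation (9) gives $z_1=-\frac98V_1$ and $z_2=-\frac98(V_2+V_1z_1)$. Since $V_1<0$,
$$C_3=V_3-\tfrac94V_1V_2+\tfrac{81}{64}V_1^3\le-3.8+\tfrac94(0.81)(1.83)<-0.4 .$$
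The radius $R_3$ is inside corotation, and Lemma 3 applies. ∎

### 5.3. Proof of Theorem 5(b)

The condition $2\nu=n\kappa$ is linear in $\varrho$ and expresses it as a rational function of $s$. After this substitution, $C_n$ is a rational function of $s$ that does not involve the masses. As $s\to\infty$ we have $t_i\to1$, and $C_n$ tends to its value for the Kepler equation (3) with $\mu=n^2/4$.

This limit is not zero. The complex Kepler solution is $1/r=1+W$ with $W=W_0e^{if}$, and it satisfies $\dot W=iW(1+W)^2$. So $W$ is a power series in $w$ with nonzero linear term, and $f-t$ is a power series in $w$.

Solvability of (9) is therefore equivalent to that of (4), with $e\cos f$ replaced by $W$, by a series $U=e^{-inf/2}\sum U_lW^l$ with $U_0=1$. The recursion is
$$l(n-l)\,U_l=\Big[\big(l-1-\tfrac n2\big)^2-1\Big]U_{l-1}.$$
For odd $n$ the bracket never vanishes. Hence $U_{n-1}\neq0$, and the equation for $l=n$ has no solution.

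The rational function $C_n(s)$ thus has finitely many zeros. Each zero determines $\varrho$, and with it one value of $M_1/M_2$. For all other mass ratios, Lemma 3 applies. ∎

## 6. Summary and conclusions

We have studied analytically the 3D projections of the invariant tori of a rotating galactic potential. Our conclusions are the following.

1. Every linear 3D projection of an invariant torus intersects itself. Its singular points are the critical points of the coordinate conjugate to the colored one.

2. In the setting of Theorem 2, a rotational torus has at least two lines of self-intersection, and at least four if it is symmetric about the galactic plane. Both numbers are attained.

3. A symmetric tube torus has an odd number of necks, and at least four pinch points for each neck when its singular points are nondegenerate. This accounts for the odd counts of KP11, provided that their tori are symmetric, as their figures suggest.

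4. In every potential (1) with $\mu>9/8$, each odd $n>2\sqrt\mu$ is realized by a set of positive measure of tube tori with exactly $n$ crossings and $4n$ pinch points.

5. Tube tori exist in the axisymmetric model of KP11. Every odd $n\ge9$ occurs, and tubes with three crossings accumulate on a stable circular orbit inside corotation. For all but finitely many mass ratios in $(0.01,0.2)$, and with no $R_n$ at corotation, every odd $n\ge3$ occurs.

The results have limits. Theorem 4 concerns large radii and gives no explicit threshold in $E_j$, so it does not certify the individual tori computed in KP11. We have not constructed tubes with a single crossing, and we have not checked whether the mass ratio of KP11 is exceptional for $n=5$ or $n=7$.

## References

Biasco L. and Chierchia L. [2017] "KAM theory for secondary tori", arXiv:1702.06480. See also "Measure of primary and secondary KAM tori in mechanical systems", *Ann. Math.*

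De Bruyne V., Leeuwin F. and Dejonghe H. [2000] "Approximate third integrals for axisymmetric potentials using local Stäckel fits", *Mon. Not. R. Astr. Soc.* **311**, 297.

Fayad B. and Krikorian R. [2009] "Herman's last geometric theorem", *Ann. Sci. Éc. Norm. Supér.* **42**, 193–219.

Herman M.R. [1989] "Inégalités a priori pour des tores lagrangiens invariants par des difféomorphismes symplectiques", *Publ. Math. IHÉS* **70**, 47–101.

Hu X., Liu L., Ou Y., Salomão P.A.S. and Yu G. [2023] "A symplectic dynamics approach to the spatial isosceles three-body problem", arXiv:2308.00338.

Katsanikas M. and Patsis P.A. [2011] "The structure of invariant tori in a 3D galactic potential", *Int. J. Bif. Chaos* **21**, 467; arXiv:1009.1993.

Lange S., Richter M., Onken F., Bäcker A. and Ketzmerick R. [2014] "Global structure of regular tori in a generic 4D symplectic map", *Chaos* **24**, 024409.

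Magnus W. and Winkler S. [1966] *Hill's Equation*, Interscience, New York.

Onken F., Lange S., Ketzmerick R. and Bäcker A. [2016] "Bifurcations of families of 1D-tori in 4D symplectic maps", *Chaos* **26**, 063124.

Pascale R., Nipoti C. and Ciotti L. [2022] "Regular and chaotic orbits in axisymmetric stellar systems", arXiv:2109.07501.

Patsis P.A. and Zachilas L. [1994] "Using color and rotation for visualizing four-dimensional Poincaré cross-sections", *Int. J. Bif. Chaos* **4**, 1399–1424.

Pöschel J. [2001] "A lecture on the classical KAM theorem", *Proc. Symp. Pure Math.* **69**, 707–732; arXiv:0908.2234.

Sabloff J.M. and Traynor L. [2010] "Obstructions to the existence and squeezing of Lagrangian cobordisms", arXiv:0808.1274.

Todesco E. [1994] "Analysis of resonant structures of four-dimensional symplectic mappings, using normal forms", *Phys. Rev. E* **50**, R4298.

Vrahatis M.N., Isliker H. and Bountis T.C. [1997] "Structure and breakdown of invariant tori in a 4-D mapping model of accelerator dynamics", *Int. J. Bif. Chaos* **7**, 2707–2722.

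Whitney H. [1944] "The singularities of a smooth $n$-manifold in $(2n-1)$-space", *Ann. Math.* **45**, 247–293.

Zachilas L., Katsanikas M. and Patsis P.A. [2013] "The structure of phase space close to fixed points in a 4D symplectic map", arXiv:1205.4575.
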